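\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BH}{\mathrm{B}(\mathcal{H})}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\RHP}{\mathrm{RHP}}
\newcommand{\RH}{\mathrm{RHerglotz}}
\newcommand{\RRH}{\mathrm{RRHerglotz}}
\newcommand{\dfn}[1]{\textbf{#1}}

\title{A short proof of the free Herglotz representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free Herglotz function sends strictly contractive matrices over a $C^*$-algebra to matrices with positive real part, compatibly with scalar intertwiners. Pascoe, Passer and Tully-Doyle represented such functions by a unitary and a completely positive map, using the realization theory of Ball, Marx and Vinnikov. We give a short proof from the theorems of Arveson and Stinespring, in which the unitary is found by completing a square. We also show that the completely positive map can be chosen with values in the target algebra when that algebra is injective, but not in general.
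\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The holomorphic functions of positive real part on the unit disk are obtained by averaging a single kernel over the circle $\T$.

\begin{theorem}[Herglotz \cite{herg}]
Let $h$ be holomorphic on the unit disk, with $h(0)=1$. Then $\RE h\ge0$ exactly when, for some probability measure $\mu$,
\[
h(x)=\int_\T\frac{1+\zeta x}{1-\zeta x}\,d\mu(\zeta).
\]
\end{theorem}

In operator terms, the formula applies a state to $(1+Ux)(1-Ux)^{-1}$, where $U$ is a unitary. Agler \cite{ag} carried this form of the theorem to the bidisk. Pascoe, Passer and Tully-Doyle \cite{ppt}, motivated by free probability, let $x$ range over the matrix ball of an arbitrary unital $C^*$-algebra. Their argument rests on the model theorem of Ball, Marx and Vinnikov \cite{bmv}. The purpose of this note is to give a direct proof.

\subsection{The noncommutative setting}

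We use the terminology of \cite{ppt}. All $C^*$-algebras are unital. The \dfn{ball} and the \dfn{right half plane} over $B$ are
\begin{align*}
\Ball(B)&=\bigcup_{n\ge1}\{X\in M_n(B):\|X\|<1\},\\
\RHP(B)&=\bigcup_{n\ge1}\{X\in M_n(B):X+X^*\ge0\}.
\end{align*}
A \dfn{free Herglotz function} is a map $h:\Ball(B_1)\to\RHP(B_2)$ that preserves the size of matrices and satisfies
\[
\Gamma X=Y\Gamma\quad\Longrightarrow\quad\Gamma h(X)=h(Y)\Gamma
\]
for all rectangular scalar matrices $\Gamma$. In particular, $h(X\oplus Y)=h(X)\oplus h(Y)$. No continuity is assumed. We call $h$ \dfn{regular} if $h(0)=I$.

A subscript $n$ denotes ampliation: $U_n=U\otimes I_n$ for an operator $U$, and $R_n$ is the entrywise action of a linear map $R$ on $n\times n$ matrices. Scalar matrices commute with ampliated operators. For $\|Y\|<1$, put
\[
\CC(Y)=(I+Y)(I-Y)^{-1}=2(I-Y)^{-1}-I.
\]
A \dfn{regular Herglotz representation} of $h$ consists of a $C^*$-algebra $M$ unitally containing $B_1$, a unitary $U\in M$, and a unital completely positive map $R$ on $M$ such that
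\begin{equation}\label{rep}
h(X)=R_n\big[\CC(U_nX)\big]\qquad\text{for all }X\in\Ball(B_1)\cap M_n(B_1),\ n\ge1.
\end{equation}
We write $\RH(B_1,B_2)$ for the set of regular free Herglotz functions, and $\RRH(B_1,B_2)$ for the set of functions \eqref{rep} with $R(M)\subseteq B_2$. A unital $C^*$-subalgebra $B_2\subseteq\BH$ is \dfn{injective} if there is a unital completely positive projection of $\BH$ onto $B_2$.

\subsection{Main results}

The first result is the representation theorem of \cite{ppt}.

\begin{theorem}\label{main}
Let $B_1$ and $B_2\subseteq\BH$ be arbitrary unital $C^*$-algebras. Every $h\in\RH(B_1,B_2)$ has a regular Herglotz representation with $R:M\to\BH$. The map $R$ sends each word $Ub_1\cdots Ub_k$, with $b_i\in B_1$, into $B_2$. If $B_2$ is injective, for instance if $B_2=\BH$, then $R$ can be chosen with all its values in $B_2$, and
\begin{equation}\label{equal}
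\RRH(B_1,B_2)=\RH(B_1,B_2).
\end{equation}
\end{theorem}

The representation is constructed in Section \ref{construction}, which can be read on its own. The remaining assertions are elementary and are checked in Proposition \ref{easy}. The construction also covers $h(0)\neq I$, with no invertibility assumption or further approximation; see Corollary \ref{general}.

One point in the statement needs comment. In \cite[Theorem 1.2]{ppt}, the equality \eqref{equal} is asserted for every $B_2$, while the proof given there produces a map into $\BH$. Theorem \ref{main} contains the result so proved. The unrestricted equality is false.

\begin{theorem}\label{sharp}
The equality \eqref{equal} fails when $B_1=C(\T)\oplus C(\T)$ and $B_2$ is the algebra $c$ of convergent sequences. If $B_2$ is a von Neumann algebra, then \eqref{equal} holds for every $B_1$ if and only if $B_2$ is injective.
\end{theorem}

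Theorem \ref{sharp} follows from Theorem \ref{main} and Propositions \ref{counter} and \ref{vn}.

Related representations are due to Popescu \cite{pop} on the row ball and to Williams \cite{wil} on the noncommutative upper half plane. The proof in \cite{ppt} takes a Cayley transform of $h$, obtains a model for it from the cone separation argument of \cite{bmv}, builds a $2\times2$ unitary colligation, and extracts $U$ by block elimination and a lemma of Agler.

The work closest to ours is that of Pascoe \cite{pas} and Pascoe and Tully-Doyle \cite{ptd}, where models come from the complete positivity of maps induced by $T\mapsto T-X^*TX$. The Herglotz case is pointed out in \cite[Section 3]{ptd}. We claim no novelty for this idea, which we prove in the form we need in Section \ref{modelsec}. The similarity argument used there goes back to Agler and McCarthy \cite{am}. The method of \cite{ptd} again leads to a $2\times2$ colligation, at one point. To reach \eqref{rep} from there, one must still convert the colligation to Herglotz form and pass to the whole ball.

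Our simplification is that no colligation is needed. At a point of the form $0\oplus X$, the model identity already contains $V^*$, the left factor of the representation, and completing a square in it gives $U$. The resulting lurking isometry, in the sense of \cite{ag}, is a version of the classical map $\bar zk_z\mapsto k_z-k_0$ on the reproducing kernel space of a Herglotz function; compare \cite{jm}. A limit along an ultrafilter then finishes the proof. This is the compactness idea of \cite[Section 2]{ppt}, without the free product. We use no Schur functions, Wittstock decompositions, block elimination or noncommutative kernels, and we never construct a model on the whole ball.

\section{The set of representable functions and the target algebra}

\subsection{Functions given by a representation}

\begin{proposition}\label{easy}
Let $M$ unitally contain $B_1$, let $U\in M$ be unitary, and let $R:M\to\BH$ be unital and completely positive. Then \eqref{rep} defines a regular free Herglotz function $h$. Suppose that the values of $h$ are matrices over $B_2\subseteq\BH$. Then $R(Ub_1\cdots Ub_k)\in B_2$ for all $b_i\in B_1$, and if $B_2$ is injective, then $h\in\RRH(B_1,B_2)$.
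\end{proposition}

\begin{proof}
The formula respects scalar intertwiners and has the value $I$ at $0$. Its real part is positive because
\begin{equation}\label{repart}
\RE\CC(Y)=(I-Y^*)^{-1}(I-Y^*Y)(I-Y)^{-1}\ge0.
\end{equation}
As in \cite{ppt}, let $X$ have superdiagonal $tb_1,\dots,tb_k$ and zeros elsewhere, with $t>0$ small. The upper right entry of $h(X)$ is $2t^kR(Ub_1\cdots Ub_k)$, which therefore lies in $B_2$. Finally, if $E$ is a unital completely positive projection onto $B_2$, then $E\circ R$ represents the same function as $R$.
\end{proof}

\subsection{Herglotz functions arising from completely contractive maps}

Let $\phi:B_1\to B_2$ be linear and completely contractive. By \eqref{repart},
\[
h_\phi(X)=\CC(\phi_n(X))
\]
belongs to $\RH(B_1,B_2)$. Differentiating $h_\phi(tb)$ at $t=0$ shows that every representation of $h_\phi$ satisfies
\begin{equation}\label{linear}
R(Ub)=\phi(b)\qquad(b\in B_1).
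\end{equation}
The next example is in the spirit of Smith's example \cite{smith} of a completely bounded map outside the span of the completely positive maps.

\begin{proposition}\label{counter}
Let $B_1=C(\T)\oplus C(\T)$, and define $\phi:B_1\to c$ by interlacing Fourier coefficients:
\[
\phi(f,g)=\big(\hat f(1),\hat g(1),\hat f(2),\hat g(2),\dots\big).
\]
Then $h_\phi$ lies in $\RH(B_1,c)$ but not in $\RRH(B_1,c)$.
\end{proposition}

\begin{proof}
The map $\phi$ takes values in $c$ by the Riemann--Lebesgue lemma. It is completely contractive because the Fourier coefficients of a matrix-valued function are bounded by its supremum norm.

Suppose that $R:M\to c$ and $U$ represent $h_\phi$. Each coordinate $\rho_j$ of $R$ is a state on $M$, so \eqref{linear} and the Cauchy--Schwarz inequality give
\[
|\phi(b)_j|^2=|\rho_j(Ub)|^2\le\rho_j(b^*b).
\]
Let $p=(1,0)\in B_1$. Taking $b=(z^k,0)$ gives $\rho_{2k-1}(p)=1$, and taking $b=(0,z^k)$ gives $\rho_{2k}(1-p)=1$. Hence $R(p)=(1,0,1,0,\dots)$, which is not in $c$.
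\end{proof}

\begin{proposition}\label{vn}
If $N$ is a von Neumann algebra and $\RRH(N,N)=\RH(N,N)$, then $N$ is injective.
\end{proposition}

\begin{proof}
Haagerup \cite[Theorem 2.6]{haa} proved that $N$ is injective if every completely bounded map $\phi:N\to N$ is a linear combination of completely positive maps from $N$ to $N$. After scaling, we may assume that $\phi$ is completely contractive. Represent $h_\phi$ with $R:M\to N$. By \eqref{linear} and polarization,
\[
\phi(b)=\frac14\sum_{k=0}^3i^k\,R\big((U+i^k)\,b\,(U+i^k)^*\big),
\]
which is such a combination.
\end{proof}

\section{A direct construction of the Herglotz representation}\label{construction}

Fix a free Herglotz function $h:\Ball(B)\to\RHP(\BH)$ whose value $P=h(0)\in\BH$ is self-adjoint. The regular case is $P=I$. We use one standard result.

\begin{theorem}[Arveson, Stinespring]\label{AS}
Let $\mathcal S\subseteq M_n(B)$ be a self-adjoint subspace containing $I$, and let $\Phi:\mathcal S\to\mathrm B(\HH^n)$ be completely positive. Then $\Phi(a)=W_0^*\pi_n(a)W_0$ for some faithful unital $*$-representation $\pi:B\to\mathrm B(\KK)$ and some bounded operator $W_0:\HH^n\to\KK^n$.
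\end{theorem}

This is Arveson's extension theorem followed by Stinespring's dilation theorem \cite[Theorems 7.5 and 4.1]{paul}. Every unital representation of $M_n(B)$ is unitarily equivalent to some $\pi_n$, and adding a direct summand makes $\pi$ faithful.

\subsection{A model at a single point}\label{modelsec}

For $X\in\Ball(B)$ of size $n$ and a scalar $n\times n$ matrix $T$, put $L_X(T)=T-X^*TX$. The map $L_X$ preserves adjoints, and it is one-to-one because $\|X^*TX\|\le\|X\|^2\|T\|$.

\begin{lemma}\label{positive}
If $L_X(T)\ge0$, then $Th(X)+h(X)^*T\ge0$.
\end{lemma}

\begin{proof}
Since $L_X$ is one-to-one, $T$ is self-adjoint. If its least eigenvalue $\lambda$ were negative, we would have $T\ge X^*TX\ge\lambda\|X\|^2I$ and hence $\lambda\ge\lambda\|X\|^2>\lambda$. So $T\ge0$.

For $\varepsilon>0$, let $S=(T+\varepsilon I)^{1/2}$ and $Y=SXS^{-1}$. Then
\[
S(I-Y^*Y)S=L_X(T)+\varepsilon(I-X^*X)
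\]
is positive and invertible, so $\|Y\|<1$. From $SX=YS$ we get $Sh(X)=h(Y)S$, and thus
\[
S^2h(X)+h(X)^*S^2=S\big(h(Y)+h(Y)^*\big)S\ge0.
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{model}
For each $X\in\Ball(B)$ of size $n$, there are a faithful unital $*$-representation $\pi:B\to\mathrm B(\KK)$ and a bounded operator $W:\HH^n\to\KK^n$ such that, with $Z=\pi_n(X)W$,
\begin{equation}\label{modeleq}
\tfrac12\big(Th(X)+h(X)^*T\big)=W^*TW-Z^*TZ
\end{equation}
for every scalar $n\times n$ matrix $T$.
\end{lemma}

\begin{proof}
Let $D=(I-X^*X)^{-1/2}$. The elements $DL_X(T)D$ form a self-adjoint subspace of $M_n(B)$ containing $I=DL_X(I)D$. On it, define
\[
\Phi\big(DL_X(T)D\big)=\tfrac12\big(Th(X)+h(X)^*T\big).
\]
Lemma \ref{positive} says that $\Phi$ is positive. The $k$-th ampliation of $\Phi$ is the corresponding map for the direct sum of $k$ copies of $X$, so it is positive too. Apply Theorem \ref{AS} and set $W=\pi_n(D)W_0$.
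\end{proof}

\subsection{A lurking isometry for the representation on a finite set}

\begin{lemma}\label{finite}
For each finite set $F\subset\Ball(B)$, there are a faithful unital $*$-representation $\pi:B\to\mathrm B(\KK)$, a unitary $U$ on $\KK$, and an operator $V:\HH\to\KK$ with $V^*V=P$, such that for every $X\in F$, of size $n$ say,
\begin{equation}\label{local}
h(X)=V_n^*\,\CC\big(U_n\pi_n(X)\big)\,V_n.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{local} respect direct sums. It is therefore enough to treat one point $X$, the direct sum of the $1\times1$ matrix $0$ and the members of $F$. Let $e_1,\dots,e_n$ be the standard row vectors. Then $e_1X=0$ and $e_1h(X)e_1^*=P$. Take $\pi$, $W$ and $Z$ from Lemma \ref{model}, note that $e_1Z=0$, and let $V=e_1We_1^*$ be the upper left entry of $W$.

Put $T=e_1^*e_j$ in \eqref{modeleq} and multiply on the left by $e_1$. This gives $\frac12(e_jh(X)+Pe_j)=V^*e_jW$ for every $j$, that is,
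\begin{equation}\label{VW}
V_n^*W=\tfrac12\big(h(X)+P_n\big).
\end{equation}
The upper left entry of \eqref{VW} reads $V^*V=P$. Now complete the square. By \eqref{VW} and \eqref{modeleq}, for every scalar $T$,
\begin{align*}
(W-V_n)^*T(W-V_n)&=W^*TW-TV_n^*W-W^*V_nT+TP_n\\
&=W^*TW-\tfrac12\big(Th(X)+h(X)^*T\big)\\
&=Z^*TZ.
\end{align*}
The cases $T=e_i^*e_j$ show that
\[
\sum_je_jZ\xi_j\longmapsto\sum_je_j(W-V_n)\xi_j\qquad(\xi_j\in\HH^n)
\]
is a well-defined isometry between subspaces of $\KK$. Extend it by continuity, and by zero on the orthogonal complement, to a partial isometry $J$. Replace $\KK$ and $\pi$ by $\KK\oplus\KK$ and $\pi\oplus\pi$, with $V$, $W$ and $Z$ mapping into the first summand. The Halmos dilation
\[
U=\begin{pmatrix}J&I-JJ^*\\ I-J^*J&J^*\end{pmatrix}
\]
is a unitary extension of the isometry, so $U_n\pi_n(X)W=W-V_n$. Hence $W=(I-U_n\pi_n(X))^{-1}V_n$, and \eqref{VW} becomes
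\[
h(X)=2V_n^*W-V_n^*V_n=V_n^*\,\CC\big(U_n\pi_n(X)\big)\,V_n.\qedhere
\]
\end{proof}

\subsection{The representation on the whole ball}

\begin{theorem}\label{global}
There are a $C^*$-algebra $M$ unitally containing $B$, a unitary $U\in M$, and a completely positive map $R:M\to\BH$ with $R(1)=P$, such that \eqref{rep} holds on $\Ball(B)$.
\end{theorem}

\begin{proof}
For each finite $F\subset\Ball(B)$, choose $\KK^F,\pi^F,U^F,V^F$ as in Lemma \ref{finite}. Let $M=\prod_F\mathrm B(\KK^F)$ be the $C^*$-algebra of bounded families. Include $B$ in $M$ by $b\mapsto(\pi^F(b))_F$, and let $U=(U^F)_F$. The sets $\{F:X\in F\}$, for $X\in\Ball(B)$, have the finite intersection property, so some ultrafilter $\omega$ contains them all. Define
\[
R(m)=\lim_{F\to\omega}(V^F)^*m_FV^F
\]
in the weak operator topology. The limit exists because $\|V^F\|^2=\|P\|$ for all $F$. The map $R$ is completely positive, and $R(1)=P$. Products and inverses are computed coordinatewise, so $R_n[\CC(U_nX)]$ is the limit along $\omega$ of the right side of \eqref{local}. That expression equals $h(X)$ whenever $X\in F$.
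\end{proof}

The case $P=I$, together with Proposition \ref{easy}, proves Theorem \ref{main}. For an arbitrary free Herglotz function $h$, we may apply Theorem \ref{global} to $h(X)-i(\IM h(0))_n$. This gives the general form, stated in \cite[Corollary 3.5]{ppt}.

\begin{corollary}\label{general}
Every free Herglotz function $h:\Ball(B)\to\RHP(\BH)$ can be written as
\[
h(X)=i(\IM h(0))_n+R_n\big[(I+U_nX)(I-U_nX)^{-1}\big],
\]
where $U$ is a unitary in a $C^*$-algebra $M$ unitally containing $B$, and $R:M\to\BH$ is completely positive.
\end{corollary}

\begin{remark}
Section 3 of \cite{ppt} also treats domains $G_\delta=\{X:\|\delta(X)\|<1\}$, where $\delta$ is an everywhere defined free function with values in the matrices over $B$, and $\delta(0)=0$. The same proof applies: keep $X$ as the argument of $h$, and use $\delta(X)$ in $L_X$, $D$, $Z$ and the representation formulas. In Lemma \ref{positive}, the point $Y=SXS^{-1}$ lies in $G_\delta$ because $\delta(Y)=S\delta(X)S^{-1}$. In Lemma \ref{finite}, we have $e_1\delta(X)=0$ because $\delta(0)=0$. The conclusion is \eqref{rep} with $U_n\delta(X)$ in place of $U_nX$.
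\end{remark}

\begin{thebibliography}{99}

\bibitem{ag} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. 48, Birkh\"auser, 1990, 47--66.

\bibitem{am} J. Agler and J. E. McCarthy, \emph{Pick interpolation for free holomorphic functions}, Amer. J. Math. 137 (2015), 1685--1701.

\bibitem{bmv} J. A. Ball, G. Marx and V. Vinnikov, \emph{Interpolation and transfer-function realization for the noncommutative Schur--Agler class}, Oper. Theory Adv. Appl. 262, Birkh\"auser, 2018, 23--116; arXiv:1602.00762.

\bibitem{haa} U. Haagerup, \emph{Injectivity and decomposition of completely bounded maps}, Lecture Notes in Math. 1132, Springer, 1985, 170--222.

\bibitem{herg} G. Herglotz, \emph{\"Uber Potenzreihen mit positivem, reellem Teil im Einheitskreis}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig 63 (1911), 501--511.

\bibitem{jm} M. T. Jury and R. T. W. Martin, \emph{Non-commutative Clark measures for the free and abelian Toeplitz algebras}, J. Math. Anal. Appl. 456 (2017), 1062--1100.

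\bibitem{pas} J. E. Pascoe, \emph{Invariant structure preserving functions and an Oka--Weil Kaplansky density type theorem}, arXiv:2104.02104.

\bibitem{ppt} J. E. Pascoe, B. Passer and R. Tully-Doyle, \emph{Representation of free Herglotz functions}, Indiana Univ. Math. J. 68 (2019), 1199--1215. Statements and numbering refer to arXiv:1607.00407.

\bibitem{ptd} J. E. Pascoe and R. Tully-Doyle, \emph{Induced Stinespring factorization and the Wittstock support theorem}, Results Math. 78 (2023), Paper 135; arXiv:2204.02963.

\bibitem{paul} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{pop} G. Popescu, \emph{Noncommutative transforms and free pluriharmonic functions}, Adv. Math. 220 (2009), 831--893.

\bibitem{smith} R. R. Smith, \emph{Completely bounded maps between $C^*$-algebras}, J. London Math. Soc. (2) 27 (1983), 157--166.

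\bibitem{wil} J. D. Williams, \emph{Analytic function theory for operator-valued free probability}, J. Reine Angew. Math. 729 (2017), 119--149.

\end{thebibliography}

\end{document}
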